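# The cohomology of Grassmannians and its Clifford deformation by counting degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvert, Nishiyama and Pandžić described the cohomology rings $(\bigwedge\mathfrak p)^K$ of the classical Grassmannians $G/K$, and their filtered deformations $C(\mathfrak p)^K$, by generators, relations and bases. We give a short, self-contained proof for all the families. The main observation is that the volume element reverses degrees, so upper bounds on degrees are automatically exact when they have the right total. This replaces the Cartan–Borel theorem, transgression and Kostant's theorem.

## 1. The theorems

Let $G/K$ be a classical compact symmetric space with $G$ connected. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the complexified Lie algebra, and put $d=\dim\mathfrak p$. Let $C=C(\mathfrak p)$ be the Clifford algebra of the trace form, so that $xy+yx=2(x,y)$. The extended Killing form gives the same algebra after a $K$-equivariant rescaling of $\mathfrak p$.

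Identify $C$ with $\bigwedge\mathfrak p$ as a $K$-module, matching products of distinct orthonormal vectors with wedge products. The spaces $F_j=\bigoplus_{i\le j}\bigwedge^i\mathfrak p$ filter $C$, and
$$\operatorname{gr}C^K=H:=(\textstyle\bigwedge\mathfrak p)^K=H^*(G/K;\mathbb C).$$
The last equality is É. Cartan's: averaging reduces the de Rham complex to invariant forms, and these are closed because $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. If an element of $F_j$ is assigned degree $j$, its *leading term* is its component in $\bigwedge^j\mathfrak p$, which a priori may be zero.

Define $\alpha:\mathfrak k\to\bigwedge^2\mathfrak p\subset C$ by $[\alpha(\xi),x]=[\xi,x]$ for $x\in\mathfrak p$, and extend it to $U(\mathfrak k)$. Fix a triangular decomposition $\mathfrak k=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$. Let $E_\nu$ be the irreducible $\mathfrak k$-module of highest weight $\nu-\rho_{\mathfrak k}$.

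The generators are defined through the Harish-Chandra isomorphism. If $f$ is a homogeneous $W_{\mathfrak k}$-invariant polynomial of degree $j$ on $\mathfrak t^*$, there is a central $z_f\in U(\mathfrak k)$ of degree $j$ acting on $E_\nu$ by $f(\nu)$. Its symbol is the invariant extension of $f$ to $\mathfrak k^*$. We write $f$ also for $\alpha(z_f)\in F_{2j}$.

In the following table $n=p+q$ in rows 1–5. The vector $\rho$ is half the sum of the positive $\mathfrak t$-weights of $\mathfrak g$, in the standard coordinates $x_1,\dots,x_n$.

| Row | Space | $G/K$ | $d$ | $\rho$ |
|---|---|---|---|---|
| 1 | $\mathrm{Gr}_p(\mathbb C^n)$ | $U(n)/U(p)\times U(q)$ | $2pq$ | $(\frac{n-1}2,\dots,\frac{1-n}2)$ |
| 2 | $\mathrm{Gr}_p(\mathbb H^n)$ | $Sp(n)/Sp(p)\times Sp(q)$ | $4pq$ | $(n,\dots,1)$ |
| 3 | $\mathrm{Gr}_{2p}(\mathbb R^{2n})$ | $SO(2n)/S(O(2p)\times O(2q))$ | $4pq$ | $(n-1,\dots,0)$ |
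| 4 | $\mathrm{Gr}_{2p}(\mathbb R^{2n+1})$ | $SO(2n+1)/S(O(2p)\times O(2q+1))$ | $4pq+2p$ | $(n-\frac12,\dots,\frac12)$ |
| 5 | $\mathrm{Gr}_{2p+1}(\mathbb R^{2n+2})$ | $SO(2n+2)/S(O(2p+1)\times O(2q+1))$ | $4pq+2n+1$ | $(n,\dots,1)$ |
| 6 | $\mathrm{LGr}(\mathbb C^{2n})$ | $Sp(n)/U(n)$ | $n(n+1)$ | $(n,\dots,1)$ |
| 7 | $\mathrm{OLGr}^+(\mathbb C^{2n})$ | $SO(2n)/U(n)$ | $n(n-1)$ | $(n-1,\dots,0)$ |

Let $\sigma_i$ denote the elementary symmetric polynomials.

- In row 1 put $y_i=x_i$ and $\kappa=2$. In rows 2–5 put $y_i=x_i^2$ and $\kappa=4$. In these five rows set
$$r_i=\sigma_i(y_1,\dots,y_p),\qquad s_j=\sigma_j(y_{p+1},\dots,y_n),\qquad c_k=\sigma_k(y_1,\dots,y_n)(\rho).$$
- In rows 6 and 7 put $\kappa=2$, $r_i=\sigma_i(x_1,\dots,x_n)$ and $c_k=\sigma_k(x_1^2,\dots,x_n^2)(\rho)$. Let $n'=n$ in row 6 and $n'=n-1$ in row 7.

Assign degree $\kappa i$ to $r_i$ and $s_i$. In the relations, $r_0=s_0=1$, and generators with indices out of range are zero.

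**Theorem A.**

(a) *In rows 1–4, $C^K$ is the commutative algebra with generators $r_1,\dots,r_p,s_1,\dots,s_q$ and relations*
$$\sum_{i+j=k}r_is_j=c_k\qquad(1\le k\le n).\tag{1}$$
*The monomials in $r_1,\dots,r_p$ with at most $q$ factors form a basis.*

(b) *In row 5, $C^K$ is the tensor product of the algebra presented in* (a) *with $\mathbb C[e]/(e^2-1)$, where $\deg e=2n+1$. The same monomials and their products with $e$ form a basis.*

(c) *In rows 6 and 7, $C^K$ is the commutative algebra with generators $r_1,\dots,r_{n'}$ and relations*
$$r_k^2=c_k+2r_{k-1}r_{k+1}-2r_{k-2}r_{k+2}+\cdots\qquad(1\le k\le n').\tag{2}$$
*The squarefree monomials form a basis.*

(d) *In every row, $C^K\cap F_j$ is spanned by the basis monomials of degree at most $j$. The leading terms of the generators give the same presentation and basis for $H$, with all $c_k$ replaced by $0$ and with $e^2=0$.*

The remaining spaces are the Lagrangian Grassmannians of Hermitian, quaternionic skew-Hermitian and real symplectic forms. They are listed below, where a group $K$ stands for $(K\times K)/K$. The last column is used only in the proof.

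| $G/K$ | Degrees $m_1,\dots,m_\ell$ | Maps $\psi_i:\mathfrak k\to\mathfrak p$ |
|---|---|---|
| $U(n)$ | $1,3,\dots,2n-1$ | $1,\xi,\dots,\xi^{n-1}$ |
| $Sp(n)$, $SO(2n+1)$ | $3,7,\dots,4n-1$ | $\xi,\xi^3,\dots,\xi^{2n-1}$ |
| $SO(2n)$ | $3,7,\dots,4n-5$ and $2n-1$ | $\xi,\xi^3,\dots,\xi^{2n-3}$ and $\nabla\mathrm{Pf}(\xi)$ |
| $U(2n)/Sp(n)$, $U(2n)/O(2n)$ | $1,5,\dots,4n-3$ | $1,\xi^2,\dots,\xi^{2n-2}$ |
| $U(2n+1)/O(2n+1)$ | $1,5,\dots,4n+1$ | $1,\xi^2,\dots,\xi^{2n}$ |

**Theorem B.** *For these spaces, let $H_+$ be the positive-degree part of $H$, and let $P_\wedge$ be the orthogonal complement of $H_+\wedge H_+$ in $H_+$. Then $P_\wedge$ has a homogeneous basis $\omega_1,\dots,\omega_\ell$ of degrees $m_1,\dots,m_\ell$, and $H=\bigwedge P_\wedge$. The basis can be chosen so that $C^K$ is the Clifford algebra on the $\omega_i$, with $\omega_i\omega_j+\omega_j\omega_i=2\delta_{ij}$.*

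## 2. Earlier work and what is new

Theorems A and B contain the main results of Calvert, Nishiyama and Pandžić [CNP, §§3.6–3.8 and 4.2–4.8].

The cohomology rings go back to Hopf, Samelson, Koszul, H. Cartan, Borel [Bo] and Takeuchi [T]; see [GHV]. The real Grassmannian case was also formulated as a conjecture by Casian and Kodama [CK]. Sadykov [Sa] gave an elementary proof for real Grassmannians. Itoh [I] and Dolce [D] treated exterior algebras occurring in Theorem B by invariant theory. These works do not describe $C^K$.

For groups, the Clifford statement is Kostant's theorem [Ko]. The paper [CNP] quotes this theorem, Cartan's theorem with its tables of degrees [GHV], and Parthasarathy's decomposition of the spin module [P]. It then uses coinvariant algebras, pin covers and an induction with Cramer's rule. Calvert, Grizelj, Krutov and Pandžić [CGKP] later proved the remaining Clifford cases of Theorem B by transgression in noncommutative Weil algebras. For the spaces in Theorem A they refer to [CNP] and [CGKP′].

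What is new here is the proof, in three places.

1. **The filtration.** The main difficulty in Theorem A is that polynomial degree must match Clifford degree. A surjective filtered map need not be surjective on associated graded spaces. In [CNP, §§3.3–3.4] this passage is made without a separate argument; the Cartan–Borel theorem justifies it. Lemma 3 below settles it by comparing two averages.
2. **The odd generator.** We define $e$ as the volume element times a sign function. The relation $e^2=1$ is then immediate.
3. **The primitive generators.** Reversal of degrees proves the exterior and Clifford parts of Theorem B together, with no Hopf algebra, Weil algebra or transgression.

We use only textbook Lie theory [Kn, Chs. III–V]: the PBW theorem, highest weights, the Chevalley and Harish-Chandra isomorphisms, and Weyl's dimension formula.

Some known ingredients are reproved below. Proposition 1 is essentially due to Parthasarathy and Kostant, and its maps are the Harish-Chandra projections of [Ba, CGKP]. Lemma 2 writes the relations of [CNP] as one determinant and applies the convexity argument used there for row 6; compare the Gröbner bases of [GSS]. The determinant criterion in §6 follows Solomon [So].

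## 3. The invariants as an algebra

Call a real vector $h\in\mathfrak t^*$ *generic* if it is orthogonal to no nonzero $\mathfrak t$-weight of $\mathfrak g$. Let $\rho_h$ be half the sum, with multiplicities, of the weights $\beta$ with $(\beta,h)>0$. Let $\mathcal O$ be the set of all $\rho_h$, and let $\mathcal O^+$ be the subset obtained from $\mathfrak k$-dominant $h$. Let $\mathfrak a$ be the zero weight space of $\mathfrak p$, and put $B=\alpha(U(\mathfrak k))$. Thus $C^{\mathfrak k}$ is the centralizer of $B$.

Fix a dominant generic $h$. Choose a weight basis $u_j$ of the $h$-positive part of $\mathfrak p$, with weights $\beta_j$. Choose the basis $v_j$ of the negative part with $u_iv_j+v_ju_i=\delta_{ij}$. The elements $u_jv_j$ are commuting idempotents, and
$$\alpha(\xi)=\sum_j\beta_j(\xi)\left(u_jv_j-\tfrac12\right)\qquad(\xi\in\mathfrak t).$$

Regard $C$ as a $\mathfrak k$-module by left multiplication through $\alpha$. The formula shows that $\mathfrak t$ acts diagonalizably, so this module is completely reducible. Its weights are $\rho_h-\rho_{\mathfrak k}-\gamma$, where $\gamma$ is a sum of some of the $\beta_j$. For $\nu=\rho_h$, the idempotent
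$$\pi_\nu=\prod_j u_jv_j$$
projects onto the weight space with $\gamma=0$. This space consists of highest weight vectors, and its dimension $2^{(d+\dim\mathfrak a)/2}$ does not depend on $h$.

We have $u_j\pi_\nu=0=\pi_\nu v_j$, and $\pi_\nu$ commutes with $\mathfrak a$. Writing monomials with the $v_j$ on the left and the $u_j$ on the right gives
$$\pi_\nu C\pi_\nu=C(\mathfrak a)\pi_\nu\cong C(\mathfrak a),\qquad \pi_\nu\mathfrak p\,\pi_\nu=\mathfrak a\,\pi_\nu.\tag{3}$$

**Proposition 1.** *The constituents of the left $\mathfrak k$-module $C$ are the $E_\nu$ with $\nu\in\mathcal O^+$, all with the same multiplicity. The rule $a\pi_\nu=\Phi_\nu(a)\pi_\nu$ defines a parity-preserving algebra isomorphism*
$$\Phi:C^{\mathfrak k}\longrightarrow\prod_{\nu\in\mathcal O^+}C(\mathfrak a).$$
*It satisfies $\Phi_\nu(f)=f(\nu)$ for invariant polynomials $f$, and it maps $(\mathfrak pB)^{\mathfrak k}$ onto $\prod_\nu\mathfrak a$.*

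*Proof.* Let $\xi_b$ be an orthonormal basis of $\mathfrak k$. The image $\sum_b\alpha(\xi_b)^2$ of the Casimir element is a sum of squares of 2-vectors, so it has components only in degrees $0$ and $4$. The degree $4$ component is a multiple of the alternation of
$$\sum_b(\xi_b,[x,y])\,(\xi_b,[z,w])=([[x,y],z],w),$$
which vanishes by the Jacobi identity. The Casimir element therefore acts by a scalar, so $|\nu|$ is the same for all constituents $E_\nu$.

Given a constituent $E_\nu$, choose a generic $h$ so close to $\nu$ that $h$ is dominant and $(\beta_j,\nu)\ge0$ for all $j$. Then $\rho_h=\nu+\gamma$ with $(\nu,\gamma)\ge0$. Since $E_{\rho_h}$ is also a constituent, $|\rho_h|=|\nu|$. Hence $\gamma=0$, which proves the first assertion.

By the density theorem, $B=\prod_\nu\operatorname{End}E_\nu$, and $\pi_\nu$ is the projection onto the highest weight line of $E_\nu$. Choose matrix units $\varepsilon^\nu_{ij}\in B$ with $\varepsilon^\nu_{11}=\pi_\nu$. For any $B$-bimodule $M\subset C$, the map
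$$M^{\mathfrak k}\to\prod_\nu\pi_\nu M\pi_\nu,\qquad a\mapsto(a\pi_\nu)_\nu,$$
has the inverse $(a_\nu)\mapsto\sum_{\nu,i}\varepsilon^\nu_{i1}a_\nu\varepsilon^\nu_{1i}$. Taking $M=C$ and using (3) gives $\Phi$. The formula $\Phi_\nu(f)=f(\nu)$ follows from the definition of $z_f$.

Finally take $M=\mathfrak pB$. Since $[\mathfrak k,\mathfrak p]\subset\mathfrak p$, the PBW theorem gives
$$M=B\mathfrak p=\alpha(U(\mathfrak n^-))\;\mathfrak p\;\alpha(U(\mathfrak t+\mathfrak n^+)).$$
As $\pi_\nu\alpha(\mathfrak n^-)=0=\alpha(\mathfrak n^+)\pi_\nu$, we get $\pi_\nu M\pi_\nu=\pi_\nu\mathfrak p\,\pi_\nu=\mathfrak a\,\pi_\nu$. ∎

Put $Z=\Phi^{-1}(\prod_\nu\mathbb C)$. This is the algebra of functions on $\mathcal O^+=\mathcal O/W_{\mathfrak k}$. Every component of $K$ contains an element $g$ preserving $\mathfrak t$ and $\mathfrak n^+$. Such an element sends $\pi_\nu$ to $\pi_{g\nu}$, so
$$\Phi_{g\nu}(ga)=g\,\Phi_\nu(a).\tag{4}$$
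In particular, **$Z^K$ is the algebra of functions on $\mathcal O/W_K$**, where $W_K$ is the group induced on $\mathfrak t$ by its normalizer in $K$.

## 4. Two lemmas

Call the monomials in the $r_i$ listed in Theorem A(a) or A(c) *standard*. There are $\binom np$ and $2^{n'}$ of them, respectively.

**Lemma 2.** *For arbitrary constants $c_k$, the commutative algebra defined by* (1)*, or by* (2)*, is spanned by the standard monomials.*

*Proof.* Say that one monomial $\prod r_{a_i}$ is *earlier* than another if it has smaller $\sum a_i$, or the same $\sum a_i$ and larger $\sum a_i^2$. This order respects multiplication, and each monomial has finitely many predecessors. So it suffices to express each minimal nonstandard monomial through earlier ones. Relations (2) do exactly this.

The first $q$ relations (1) express the $s_j$ through the $r_i$. Now let $1\le a_0\le\dots\le a_q\le p$, and form the matrix $R=(r_{a_i+i-j})_{0\le i,j\le q}$. Add $s_j$ times column $j$ to column $0$, for each $j\ge1$. By (1),
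$$\det R=\det R',\tag{5}$$
where $R'$ is $R$ with column $0$ replaced by the constants $c_{a_i+i}$.

The diagonal term of $\det R$ is $r_{a_0}\cdots r_{a_q}$. Every term of $\det R'$ has a smaller index sum. The term of $\det R$ belonging to a permutation $w$ has the same index sum, and its sum of squares is $\sum_i(a_i+i-w(i))^2$. Since $a_i+i$ is strictly increasing, the rearrangement inequality shows that this is minimal only for $w=1$. Thus all other terms in (5) are earlier than the diagonal term. ∎

Let $\Gamma\in\bigwedge^d\mathfrak p$ be the volume element, scaled so that $\Gamma^2=1$. It is $\mathfrak k$-invariant. Multiplication by $\Gamma$ sends a monomial in an orthonormal basis to a nonzero multiple of the complementary monomial. Hence
$$\Gamma\cdot\textstyle\bigwedge^j\mathfrak p=\bigwedge^{d-j}\mathfrak p.\tag{6}$$

**Lemma 3 (mean degree).** *Suppose $K$ fixes $\Gamma$. Let $b_1,\dots,b_N$ be a basis of $C^K$ with $b_i\in F_{d_i}$. If the mean of the $d_i$ is $d/2$, then the components of the $b_i$ in degrees $d_i$ form a basis of $H$.*

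*Proof.* Assume $d_1\le\dots\le d_N$, and let $d_1'\le\dots\le d_N'$ be the degrees of a homogeneous basis of $H$. We have $d_i'\le d_i$, because $C^K\cap F_{d_i}$ contains $i$ independent elements. By (6), the $d_i'$ also have mean $d/2$. So $d_i'=d_i$ for all $i$. Therefore, for every $j$, the $b_i$ with $d_i\le j$ form a basis of $C^K\cap F_j$. ∎

We also use the degree zero component $\tau(a)$ of $a\in C$. An orthonormal basis shows that $2^d\tau(a)$ is the trace of left multiplication by $a$. It also shows that the form $\tau(ab)$ makes different degrees orthogonal, and that on each $\bigwedge^j\mathfrak p$ it is the usual form up to sign. By averaging, it is nondegenerate on each $(\bigwedge^j\mathfrak p)^K$.

## 5. Proof of Theorem A

Outside row 5 we have $\mathfrak a=0$, so $C^K=Z^K$. In row 5 we have $\dim\mathfrak a=1$, and $K$ is the product of its identity component with $\{\pm1\}$. There $C^K=C^{\mathfrak k}$, and its even part is $Z=Z^K$.

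**Step 1: the presentation of $Z^K$.** The set $\mathcal O$ consists of the permutations of $\rho$ in row 1, and of the signed permutations of $\rho$ in the other rows.

In rows 1–5, $W_K$ permutes the coordinates within the two blocks. In rows 2, 4 and 5 it also makes arbitrary sign changes. In row 3 it makes any even number of sign changes, which gives the same orbits because one coordinate is zero. An orbit is thus a choice of $p$ of the $n$ distinct numbers $y_i(\rho)$ for the first block.

In rows 6 and 7, $W_K=S_n$, and an orbit is a choice of signs for the $n'$ nonzero entries of $\rho$. In row 7, $r_n$ vanishes on $\mathcal O$.

In every row, then, $\dim Z^K$ is the number of standard monomials. The functions $r_i$ separate the orbits, so they generate $Z^K$. Relations (1) and (2) hold on $\mathcal O$, since they are the coefficients of the identities
$$\prod_{i\le p}(1+y_iu)\prod_{i>p}(1+y_iu)=\sum_kc_ku^k,\qquad \prod_i(1+x_iu)\prod_i(1-x_iu)=\sum_k(-1)^kc_ku^{2k}.$$
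By Lemma 2 and the dimension count, these relations present $Z^K$, and the standard monomials form a basis.

**Step 2: the leading terms of the standard monomials are independent.** In rows 1, 2, 6 and 7 the group $K$ is connected, so it fixes $\Gamma$. It also fixes $\Gamma$ in row 3, since $\det(g\otimes g')=(\det g)^{2q}(\det g')^{2p}=1$.

In rows 1–3 the standard monomials are $r_{a_1}\cdots r_{a_q}$, indexed by multisets with $0\le a_i\le p$. The involution $a_i\mapsto p-a_i$ shows that their mean degree is $\kappa pq/2=d/2$. In rows 6 and 7 the mean degree is $\frac12\sum_{i\le n'}2i=d/2$. Lemma 3 settles these five rows.

Rows 4 and 5 reduce to row 3. In the real cases $\mathfrak p=\mathbb C^k\otimes\mathbb C^m$, with orthonormal basis $\theta_{ac}$, and on $\mathfrak{so}(k)$ we have
$$\alpha(E_{ab}-E_{ba})=\tfrac12\sum_c\theta_{ac}\wedge\theta_{bc}.$$
Up to a nonzero factor, the invariant extension of $r_i$ is the sum of the principal $2i\times2i$ minors of a skew matrix. So the leading term of $r_i$ is a nonzero multiple of that sum for the matrix $\left(\sum_c\theta_{ac}\wedge\theta_{bc}\right)_{a,b\le k}$.

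Now set $\theta_{ac}=0$ whenever $a>2p$ or $c>2q$. This homomorphism of exterior algebras sends the leading terms of the standard monomials to nonzero multiples of those of row 3. Hence they are independent.

By dimension, these leading terms form a basis of $H$ outside row 5, and a basis of the even part of $H$ in row 5.

**Step 3: the generator $e$ in row 5.** Here $\mathcal O^+$ consists of the permutations $w\rho$ that are decreasing within each block. Define
$$t\in Z\ \text{ by }\ t(w\rho)=\operatorname{sgn}w,\qquad e=\Gamma t.$$
Since $d$ is odd, $\Gamma$ is odd and central. So $e$ is odd, commutes with $Z$, and satisfies $e^2=1$. It follows that $C^K=Z\oplus Ze$. It remains to find the degree of $e$.

Let $D=\prod(y_i-y_j)$, over pairs $i<j$ in the same block. Weyl's dimension formula says that $\dim E_\nu$ is a constant times $(x_1\cdots x_nD)(\nu)$, and $x_1\cdots x_n=n!$ on $\mathcal O^+$. For a standard monomial $f$, Proposition 1 therefore gives
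$$\tau(tf)=\mathrm{const}\sum_{\nu\in\mathcal O^+}t(\nu)f(\nu)\dim E_\nu=\mathrm{const}\sum_{w\in S_n}\operatorname{sgn}(w)\,(fD)(w\rho).$$
Suppose $\deg f<4pq$. Then $fD$ has degree less than $pq+\binom p2+\binom q2=\binom n2$ in the $y_i$. Its alternation is zero, so $\tau(tf)=0$.

By Step 2, $Z\subset F_{4pq}$, and these monomials $f$ span all even invariants of degree less than $4pq$. Nondegeneracy now gives $t\in\bigwedge^{4pq}\mathfrak p$. By (6), $e\in\bigwedge^{2n+1}\mathfrak p$.

The standard monomials and their products with $e$ have mean degree $2pq+(2n+1)/2=d/2$. By Lemma 3, their leading terms form a basis of $H$.

**Step 4: the graded presentation.** We have proved (a)–(c), and that in every row the leading terms of our basis form a basis of $H$. This gives the assertion about $C^K\cap F_j$.

Taking top-degree components of the relations shows that the leading terms of the generators satisfy them with $c_k=0$ and $e^2=0$. The algebra with this presentation thus maps to $H$. The map sends the spanning set provided by Lemma 2 to a basis, so it is an isomorphism. ∎

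**Remark.** Two supplements stated in [CNP] also follow.

- The identities (5), or the resulting expressions for the monomials with $q+1$ factors, are defining relations in the $r_i$ alone. Indeed, they already make the standard monomials span.
- By the Jacobi–Trudi formula, the $q\times q$ determinants $\det(r_{a_i+i-j})$ with $0\le a_1\le\dots\le a_q\le p$ are the Schur polynomials in the $p\times q$ box. The rearrangement inequality in Lemma 2 shows that they are unitriangular in the standard monomials, so they too form a basis.

## 6. Proof of Theorem B

Put $P=(\mathfrak pB)^K$. We show that $P$ generates a Clifford algebra, bound its degrees from above, and then use (6) to make the bounds exact. Note that $\dim\mathfrak a=\ell$ in each case.

**Step 1: the Clifford relations.** Except for $U(2n)/O(2n)$, every nonzero weight of $\mathfrak p$ is proportional to a root of $\mathfrak k$, so $\mathcal O^+$ is a single point. In these cases $K$ acts on $\mathfrak p$ through its identity component. For $U(2n)/O(2n)$, the set $\mathcal O^+$ consists of the two points $(2n-1,\dots,3,\pm1)$, and a reflection in $K$ exchanges them.

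Fix $\nu\in\mathcal O^+$. In all cases, Proposition 1 and (4) show that
$$\Phi_\nu:C^K\to C(\mathfrak a)\ \text{ is an isomorphism},\qquad \Phi_\nu(P)=\mathfrak a,\qquad Z^K=\mathbb C.\tag{7}$$
In particular, for $a,b\in P$ the element $ab+ba$ is a scalar, namely $2\tau(ab)$.

**Step 2: upper bounds on degrees.** View $\mathfrak p$ as a space of matrices. It is $\mathfrak k$ in the group cases. Otherwise it consists of the matrices that are self-adjoint for the bilinear form preserved by $K$. Identify $\mathfrak k$ with $\mathfrak k^*$. We claim that the listed maps $\psi_i$ generate the $K$-equivariant polynomial maps $\psi:\mathfrak k\to\mathfrak p$ as a module over the $K$-invariant polynomials.

Since the conjugates of $\mathfrak t$ are dense in $\mathfrak k$, such a map is determined by its restriction to $\mathfrak t$. This restriction is a $W_K$-equivariant map $\mathfrak t\to\mathfrak a$. Diagonalize $\mathfrak t$. As coordinates on $\mathfrak a$, take the diagonal entries in the positions where $\xi\in\mathfrak t$ has entries $x_1,\dots,x_n$. For $U(2n+1)/O(2n+1)$, include also the position with entry $x_0=0$. Each $\psi$ now gives a column of $\ell$ polynomials.

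Let $\Delta$ be the product of the positive roots of $\mathfrak k$ in the group cases, and $\prod_{i<j}(x_i^2-x_j^2)$ otherwise. The determinant of any $\ell$ such columns is divisible by $\Delta$:

- In the group cases, it is anti-invariant under the Weyl group.
- In the other cases, sign changes act trivially on $\mathfrak a$, so the entries are polynomials in the $x_i^2$. Rows $i$ and $j$ agree wherever $x_i=x_j$. This is because $\psi(\xi)$ is fixed by the centralizer of $\xi$, which then contains the transposition of $i$ and $j$, or the corresponding $SO(3)$ if $i=0$.

For the listed maps, Vandermonde's formula shows that the determinant is a nonzero constant times $\Delta$. (For $SO(2n)$, the Pfaffian column is proportional to $(x_1\cdots x_n/x_i)_i$; first multiply row $i$ by $x_i$.) By Cramer's rule, $\psi=\sum g_i\psi_i$ on $\mathfrak t$ for unique polynomials $g_i$. Uniqueness makes the $g_i$ invariant under $W_K$, so they extend to $K$-invariant polynomials on $\mathfrak k$. This proves the claim.

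By PBW and averaging, lifts of the $\psi_i$ generate $(\mathfrak p\otimes U(\mathfrak k))^K$ over $U(\mathfrak k)^K$. The map $x\otimes u\mapsto x\alpha(u)$ sends this module onto $P$, and $\alpha(U(\mathfrak k)^K)\subset Z^K=\mathbb C$. Since $m_i=2\deg\psi_i+1$ and $\dim P=\ell$, the space $P$ has a basis whose $i$-th element lies in $F_{m_i}$.

We can make this basis orthonormal. Let $*$ be the conjugate-linear anti-automorphism of $C$ fixing $\mathfrak p\cap i\operatorname{Lie}(G)$ pointwise. Then $\tau(a^*a)>0$ for $a\ne0$. The map $*$ commutes with $K$, and $\alpha(\xi)^*=-\alpha(\xi)$ for $\xi\in\operatorname{Lie}(K)$. So it preserves each $P\cap F_j$, and the form $\tau(ab)$ is nondegenerate on each of these nested spaces. Extending orthonormal bases successively gives a basis of $P$ with
$$\omega_i\in F_{m_i},\qquad \omega_i\omega_j+\omega_j\omega_i=2\delta_{ij}.$$

**Step 3: the bounds are exact.** For $U(2n)/O(2n)$, put $\chi=x_1\cdots x_n\in Z$ and $m_0=2n$. In the other cases put $\chi=1$ and $m_0=0$. Then $\chi\in F_{m_0}$, and adding the degrees in the table gives
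$$m_0+m_1+\dots+m_\ell=d.\tag{8}$$

The element $\Gamma\chi$ is $K$-invariant. Indeed, for $U(2n)/O(2n)$ a reflection changes the sign of $\chi$ and has determinant $(-1)^{2n-1}$ on $\mathfrak p$.

Up to a nonzero scalar, $\Gamma$ is the volume element of $\mathfrak a$ times $\prod_j(2u_jv_j-1)$. Also $\chi(\nu)\ne0$. So $\Phi_\nu(\Gamma\chi)$ is a nonzero multiple of the volume element of $\mathfrak a$. The same holds for $\Phi_\nu(\omega_1\cdots\omega_\ell)$. By (7), $\omega_1\cdots\omega_\ell$ is a nonzero multiple of $\Gamma\chi$.

For $I\subset\{1,\dots,\ell\}$, let $\omega_I$ be the ordered Clifford product of the $\omega_i$ with $i\in I$, and put $m_I=\sum_{i\in I}m_i$. Then $\omega_I\in F_{m_I}$. On the other hand, (8) gives
$$\omega_I=\pm\,\omega_1\cdots\omega_\ell\;\omega_{I^c}\ \in\ \mathbb C\,\Gamma\chi\,\omega_{I^c}\ \subset\ \Gamma F_{d-m_I}.$$
By (6), the last space has no components of degree below $m_I$. Hence **$\omega_I$ is homogeneous of degree $m_I$**. It therefore equals its leading term, which is the wedge product of the $\omega_i$ with $i\in I$.

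The $\omega_I$ form a basis of $C^K$ by (7), so $H=\bigwedge P$. They are pairwise orthogonal, because for $I\ne J$ the product $\omega_I\omega_J=\pm\omega_{I\triangle J}$ has positive degree. Finally, $H_+\wedge H_+$ is spanned by the $\omega_I$ with $|I|\ge2$, so $P=P_\wedge$. ∎
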